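# Hamiltonian Lie algebroids for the constraints of general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blohmann, Fernandes and Weinstein asked for a symmetry structure responsible for the Einstein constraints, and Blohmann and Weinstein introduced hamiltonian Lie algebroids for this purpose. We prove that no Lie algebroid of hypersurface deformations is hamiltonian, with the constraints as momentum section, if its base submerses onto the phase space at even one vacuum point. This holds for every presymplectic form and every connection, with no locality assumption. We then construct a hamiltonian Lie algebroid on a pointwise blow-up of the phase space along the constraint set. Its zero locus covers all vacuum data. Finally, we show that one auxiliary scalar field suffices to close the gauge algebra off shell, and that for zero cosmological constant it cannot be closed locally and covariantly without auxiliary fields.

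## 1. The problem and the results

### 1.1 Setting

Let $\Sigma$ be a closed connected manifold of dimension $n\ge2$. The phase space $P$ consists of pairs $(h,\pi)$, where $h$ is a riemannian metric and $\pi$ is a symmetric contravariant 2-tensor density. Its symplectic form is $\omega=\int\delta\pi\wedge\delta h$.

All fields are smooth. We write $\delta$ for the differential on spaces of fields and $d$ for the differential on $\Sigma$. Indices are moved with $h$, a dot denotes full contraction, and $X\odot Y=\frac12(X\otimes Y+Y\otimes X)$.

Let $\mathcal V=C^\infty(\Sigma)\oplus\mathcal X(\Sigma)$ be the space of lapses and shifts $a=(N_a,X_a)$, and let $\mathcal V^*$ be its smooth dual. The letters $N,M$ denote pure lapses and $X,Y$ pure shifts. The constraint map $H=(\mathcal H,J):P\to\mathcal V^*$ is
$$\mathcal H=\frac1{\mathrm{vol}_h}\Big(|\pi|^2-\frac{(\operatorname{tr}\pi)^2}{n-1}\Big)-(R_h-2\Lambda)\,\mathrm{vol}_h,\qquad J=-2\operatorname{div}\pi .$$
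Put $H_a=\int(N_a\mathcal H+J(X_a))$ and $C=H^{-1}(0)$. The hamiltonian vector fields $v_a=\{\cdot,H_a\}$ satisfy
$$v_ah=N_ak+\mathcal L_{X_a}h,\qquad k=\frac{2}{\mathrm{vol}_h}\Big(\pi-\frac{\operatorname{tr}\pi}{n-1}h\Big).$$
The classical bracket relations [DeW] are $\{H_a,H_b\}=H_{[a,b]}$, where $[X,Y]$ is the Lie bracket and
$$[X,N]=XN,\qquad [N,M]=N\nabla M-M\nabla N. \tag{1}$$
The last bracket depends on $h$, so (1) does not define a Lie algebra.

**Definition.** A *deformation algebroid* consists of a Fréchet manifold $B$, a smooth map $p=(h,\pi):B\to P$, and vector fields $E_a$ on $B$, linear in $a\in\mathcal V$ and jointly smooth, such that
$$E_ah=N_ak+\mathcal L_{X_a}h,\qquad [E_a,E_b]=-E_{[a,b]}. \tag{2}$$

The first equation says only that $k/2$ is the second fundamental form. Nothing is assumed about $E_a\pi$.

The bundle $A=B\times\mathcal V$ is then a Lie algebroid (see §2). Its anchor is $\rho=-E$. The bracket of two sections is $[a,b]=[a,b]_h-E_ab+E_ba$, where $[\cdot,\cdot]_h$ means (1) applied at each point of $B$.

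Throughout, $\mu=H\circ p$, regarded as a section of $A^*$, and
$$\beta(a,b):=(d_A\mu)(a,b)=\rho(a)\mu(b)-\rho(b)\mu(a)-\mu([a,b]).$$

Let $\Omega$ be a closed 2-form on $B$. Let $D=\delta+\Gamma$ be a connection on $A$, with $\Gamma:TB\times\mathcal V\to\mathcal V$ smooth and fibrewise bilinear. The algebroid is *hamiltonian with momentum section* $\mu$ if the following axioms of [BW] hold. We state them in the form given in [BRW, §1].

- **(H1)** $(\mathcal L_{\rho a}\Omega)(v,v')=\Omega(\rho D_va,v')+\Omega(v,\rho D_{v'}a)$.
- **(H2)** $\iota_{\rho a}\Omega=\delta(\mu(a))-\mu(Da)$.
- **(H3)** $\beta(a,b)=-\Omega(\rho a,\rho b)$.

For a Lie algebra action with the trivial connection, these say that $\mu$ is an equivariant momentum map.

### 1.2 What was known

Blohmann, Fernandes and Weinstein [BFW] constructed a Lie algebroid satisfying (2) over a space of paths of metrics. They remarked that it does not seem to descend to $P$. Blohmann and Weinstein [BW] introduced (H1)–(H3) in order to explain why $C$ is coisotropic, but did not find a compatible presymplectic form for general relativity.

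Blohmann, Schiavina and Weinstein [BSW] obtained a Lie–Rinehart algebra over an infinitesimal thickening of $P$. They observed that neither construction is hamiltonian for the pulled-back form $p^*\omega$. They also showed that two specific attempts to define a Lie algebroid over $P$ fail. A hamiltonian Lie algebroid has recently been found for null hypersurfaces, where a hamiltonian group action is available [HMRS]. That approach does not apply to spacelike hypersurfaces.

In the physics literature, Isham and Kuchař [IK] and Kuchař and Torre [KT] adjoin embedding variables and their momenta. The resulting constraints are no longer $H$. Brown and Kuchař [BK] found, by coupling gravity to dust, that $\sqrt{\mathcal H^2-|J|^2}$ and $J$ generate a true Lie algebra. However, the square root is singular on $C$, and the hamiltonian vector field of its square vanishes there. Our constructions use the reference fluid of [KT] and the dust of [BK].

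### 1.3 Results

**Theorem 1 (obstruction).** *Suppose that a deformation algebroid is hamiltonian with momentum section $\mu=H\circ p$, for some $\Omega$ and some $D$. Then there is no point $y\in p^{-1}(C)$ at which $T_yp$ is surjective.*

This excludes $P$ itself, every bundle of auxiliary fields over $P$, and every neighbourhood of a vacuum point in such a space. The anchor, the form and the connection may all be nonlocal.

A solution must therefore degenerate along $C$. Consider the pointwise blow-up of $C$ in timelike directions,
$$\widetilde P=\{(h,\pi,\nu)\in P\times\Omega^1(\Sigma):\ |\nu|_h<1,\ \ Q:=J+\mathcal H\nu=0\}.$$
Let $\widehat P\subset\widetilde P$ be the set where $\delta Q$ is surjective, and let $p$ be the projection to $P$.

**Theorem 2 (existence).**

1. *$\widehat P$ is a Fréchet manifold. For every $(h,\pi)\in C$, it contains $(h,\pi,\nu)$ for an open dense set of $\nu$ with $|\nu|_h<1$. Over the open set of $P$ where $|J|<|\mathcal H|$ everywhere, $p$ is a diffeomorphism.*
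2. *$\widehat P$ carries a deformation algebroid whose anchor is a differential operator in the fields. It satisfies (H1)–(H3) for $\Omega=p^*\omega$, $\mu=H\circ p$ and a flat connection.*
3. *Its parallel sections include a frame forming the Lie algebra $\mathfrak g=C^\infty(\Sigma)\rtimes\mathcal X(\Sigma)$. Thus $C$ is the image of the zero level of a smooth equivariant momentum map $\widehat P\to\mathfrak g^*$.*

The next theorem shows that (H1) is the only axiom responsible for Theorem 1.

**Theorem 3.** *Both $P\times\Omega^1(\Sigma)$ and $P\times C^\infty(\Sigma)$ carry deformation algebroids whose anchors are differential operators in the fields. They satisfy (H2) and (H3) for $\Omega=p^*\omega$, $\mu=H\circ p$ and an explicit connection.*

These two axioms already imply that $C$ is coisotropic (see the end of §3). The last theorem shows that the auxiliary field cannot be removed, even if the bracket and the action on $h$ may be changed off shell. Call an operator *local* if it is a differential or bidifferential operator whose coefficients are smooth functions of a finite jet of $(h,\pi)$.

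**Theorem 4.** *Let $\Lambda=0$. There is no linear family of vector fields $E_a$ on $P$ such that:*

1. *$E_X=v_X$, and $E_N-v_N$ is a local bilinear operator applied to $N$ and $H$;*
2. *$[E_X,E_N]=-E_{XN}$;*
3. *$[E_N,E_M]=-E_{c(N,M)}$ for some local bilinear operator $c$ with values in $\mathcal V$.*

Theorems 1–3 hold for every $\Lambda$. All four results are infinitesimal: we do not discuss integration to groupoids.

## 2. Preliminaries

We first check that (2) implies the Jacobi identity. Since the anchor preserves brackets, the jacobiator is tensorial, so constant sections suffice. Only the cases with at least two lapses involve $h$. For $(X,N,M)$ the identity is the Leibniz rule
$$[X,[N,M]]_h=[XN,M]+[N,XM]+(\mathcal L_Xh^{-1})(N\,dM-M\,dN). \tag{3}$$
For three lapses it holds because the cyclic sums of $[N_1,N_2]N_3$ and of $N_3(N_1dN_2-N_2dN_1)$ vanish.

**Lemma 5.** *Let $E_a$ be a linear family of vector fields on $B$ with $E_ah=v_ah$. The relation $[E_a,E_b]=-E_{[a,b]}$ holds on the functions $h$ and $\pi$ if and only if*
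$$E_a\pi=v_a\pi+N_aS \tag{4}$$
*for a map $S$ from $B$ to symmetric tensor densities which satisfies*
$$E_XS=\mathcal L_XS,\qquad E_NS=N\,E_1S-J\odot\nabla N. \tag{5}$$
*Here $1$ is the constant lapse.*

*Proof.* We have $[v_a,v_b]=-\{\cdot,H_{[a,b]}\}$. This equals $-v_{[a,b]}$, except for one term coming from the dependence of $Z=[N,M]$ on $h$:
$$[v_N,v_M]\pi=-v_Z\pi-J\odot Z.$$

Put $\sigma_a=E_a\pi-v_a\pi$. The map $\pi\mapsto k$ is pointwise linear and invertible. The relation on $h$ is therefore equivalent to $N_b\sigma_a=N_a\sigma_b$. This is (4), with $S=\sigma_1$.

Assume (4). The relation on $\pi$ holds for $(X,Y)$. For $(X,N)$ it reads $NE_XS-\mathcal L_X(NS)=-(XN)S$, which is the first equation of (5).

The $\pi$-dependent part of $v_M\pi$ is $M$ times an algebraic expression. Its variation along $NS$ is therefore symmetric in $N$ and $M$. Hence the relation for $(N,M)$ reads
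$$ME_NS-NE_MS=J\odot Z,$$
which is equivalent to the second equation of (5). ∎

We call $S$ the *stress*. Equation (4) and $E_ah=v_ah$ give, for constant $a,b$,
$$\rho(a)\mu(b)=\mu([a,b])-\int N_a\,S\cdot(N_bk+\mathcal L_{X_b}h), \tag{6}$$
$$\beta(a,b)=\mu([a,b])+\int S\cdot(N_b\mathcal L_{X_a}h-N_a\mathcal L_{X_b}h), \tag{7}$$
$$\iota_{\rho a}\,p^*\omega=\delta(\mu(a))-\int N_a\,S\cdot\delta h. \tag{8}$$
Evaluating (8) on $\rho b$ and using (6) gives $-\beta(a,b)$. So **(H3) always holds for $\Omega=p^*\omega$.**

*Geometric meaning.* Consider a hypersurface with unit normal $\mathbf n$ in any spacetime $g$, and put $G=\mathrm{Ein}(g)+\Lambda g$. Then
$$\mathcal H=-2G(\mathbf n,\mathbf n)\,\mathrm{vol}_h,\qquad J=-2G(\mathbf n,\cdot)\,\mathrm{vol}_h,\qquad S=G|_{T\Sigma}\,\mathrm{vol}_h .$$
A normal deformation tilts $\partial_i$ by $(\partial_iN)\mathbf n$, and (5) expresses that $G$ is a spacetime tensor.

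**Lemma 6.** *Put $\check D_ab=[a,b]+D_{\rho b}a$. At any point where (H2) and (H3) hold,*
$$\rho(a)\mu(b)=\mu(\check D_ab). \tag{9}$$
*If (H1) and (H3) hold on $B$, then*
$$\rho(a)\beta(b,c)=\beta(\check D_ab,c)+\beta(b,\check D_ac). \tag{10}$$

*Proof.* Evaluate (H2) on $\rho b$ and use (H3) to obtain (9). For (10), expand $\rho(a)\,\Omega(\rho b,\rho c)$ using (H1) and $[\rho a,\rho b]=\rho[a,b]$. ∎

The next fact is classical [FM, Mo].

**Lemma 7.** *For $z\in P$, the space $\mathfrak k_z=\{a\in\mathcal V:v_a(z)=0\}$ is finite dimensional. The image of $\delta H$ at $z$ is its annihilator $\mathfrak k_z^\perp\subset\mathcal V^*$.*

*Proof.* The second-order operator $\mathsf K a=(\nabla v_ah,v_ah,v_a\pi)$ has kernel $\mathfrak k_z$. Up to nonzero factors, its symbol has components $\xi\otimes(\xi\odot X)$ and $(\xi\otimes\xi-|\xi|^2h)N$, so it is injective. Thus $\mathsf K^*\mathsf K$ is elliptic, with kernel $\mathfrak k_z$ and image $\mathfrak k_z^\perp$. The adjoint of $\delta H$ is $a\mapsto(-v_a\pi,v_ah)$. Hence $\operatorname{im}\mathsf K^*\subset\operatorname{im}\delta H\subset\mathfrak k_z^\perp$. ∎

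**Lemma 8.** *Let $\phi_1,\dots,\phi_r$ be functionals on the sections of a vector bundle over $\Sigma$, each given by integration against a smooth section. Let $\mathcal U$ be an open neighbourhood of $x\in\Sigma$. Every germ of a section at $x$ has a representative supported in $\mathcal U$ and annihilated by all the $\phi_i$.*

*Proof.* Suppose a linear combination of the $\phi_i$ kills all sections supported in $\mathcal U\setminus\{x\}$. Its integral kernel then vanishes on $\mathcal U\setminus\{x\}$, hence on $\mathcal U$. So $(\phi_1,\dots,\phi_r)$ has the same image on sections supported in $\mathcal U\setminus\{x\}$ as on sections supported in $\mathcal U$. Any representative supported in $\mathcal U$ can therefore be corrected away from $x$. ∎

## 3. Proof of Theorem 3

Let $B=P\times\Omega^1(\Sigma)$, with points $(h,\pi,\alpha)$. Put
$$U=\alpha^\sharp,\qquad w=\sqrt{1+|\alpha|^2},\qquad V=U/w,\qquad u=(w,U).$$
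Thus $u$ is a section of $A$. Define
$$
\begin{aligned}
E_ah&=v_ah,\\
E_a\pi&=v_a\pi+N_aS,\qquad S=J\odot V+\tfrac12\mathcal H\,V\otimes V,\\
E_a\alpha&=\mathcal L_{X_a}\alpha-d(N_aw)-N_a\,\iota_Vd\alpha .
\end{aligned}
\tag{11}
$$
In spacetime terms, $u$ is a unit timelike geodesic vector field and $G$ vanishes on $u^\perp\times u^\perp$. For exact $\alpha$ this is the Gaussian reference fluid of [KT]. We verify (2) directly.

**The relation on $h$ and $\pi$.** By Lemma 5 it suffices to check (5). Its first equation holds because $E_X$ acts on all fields by Lie derivative.

For the second, write $\equiv$ for equality modulo $N$ times an expression independent of $N$. From (6) and (11),
$$
\begin{gathered}
E_Nh\equiv0,\qquad E_N\mathcal H\equiv2J(\nabla N),\qquad E_NV\equiv-\nabla N+(VN)V,\\
E_NJ\equiv\mathcal H\nabla N-2S(dN)=\mathcal H\nabla N-J(\nabla N)V-(VN)J-\mathcal H(VN)V .
\end{gathered}
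$$
Substitute these into
$$E_NS\equiv V\odot E_NJ+(J+\mathcal HV)\odot E_NV+\tfrac12(E_N\mathcal H)\,V\otimes V.$$
All terms cancel except $-J\odot\nabla N$, as required.

**The relation on $\alpha$.** Since $w>0$, the sections $fu+Y$, with $f\in C^\infty(\Sigma)$ and $Y\in\mathcal X(\Sigma)$, form a frame of $A$. Cartan's formula and $w^2-|\alpha|^2=1$ give
$$E_{fu}\alpha=-df. \tag{12}$$
Modulo $f$ times an expression independent of $f$, we then have
$$E_{fu}h\equiv2\,df\odot\alpha,\qquad E_{fu}U\equiv-w^2\nabla f-(Uf)U,\qquad E_{fu}w\equiv-w\,Uf.$$
On the other hand, (1) gives
$$[fu,gu]_h=(f\,Ug-g\,Uf)\,u+\big(0,\ w^2(f\nabla g-g\nabla f)\big).$$
This equals $gE_{fu}u-fE_{gu}u$. Together with $E_Yu=\mathcal L_Yu$, it follows that
$$[fu,gu]=0,\qquad [Y,fu]=(Yf)u. \tag{13}$$

So the frame is a copy of the Lie algebra $\mathfrak g$. By (12) and $E_Y\alpha=\mathcal L_Y\alpha$, the relation $[E_a,E_b]\alpha=-E_{[a,b]}\alpha$ holds on this frame. The difference of its two sides is tensorial in $a,b$, so it holds for all sections. Thus (11) is a deformation algebroid.

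**The momentum section.** Let $\delta_h$ be the differential in the direction of $h$ at fixed $\alpha$. Define a connection on constant sections by
$$Da=-\frac{N_a}{w}\,\delta_hu .$$
We have $\delta_hw=-\delta h(U,U)/2w$ and $\delta_hU=-\delta h(U,\cdot)^\sharp$. Hence $\mu(Da)=\int N_aS\cdot\delta h$, and (8) becomes (H2). Axiom (H3) was proved in §2.

**One scalar field.** On $P\times C^\infty(\Sigma)$, with extra field $\tau$, put $\alpha=-d\tau$ and
$$E_a\tau=X_a\tau+N_aw .$$
This induces the last line of (11), and $E_{fu}\tau=f$. By (13), the relation (2) also holds on $\tau$. The other computations are unchanged. ∎

At points with $\alpha=0$, the connection form vanishes. There (H2) says that $\rho(a)$ projects to $-v_a$, and (9) reads $\{H_a,H_b\}=H_{[a,b]}$. So the bracket relations, and with them the coisotropy of $C$, express the equivariance of the momentum section.

## 4. Proof of Theorem 2

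The substitution $\nu=\alpha/w$ identifies $\widetilde P$ with the subset $\{Q=0\}$ of the manifold $B=P\times\Omega^1(\Sigma)$ of §3.

### 4.1 The hamiltonian structure

Let $D^0$ be the flat connection for which the frame $fu+Y$ is parallel. On constant sections, $D^0a=-(N_a/w)\,\delta u$. Since $\delta_\alpha u=(V\cdot\delta\alpha,\ \delta\alpha^\sharp)$,
$$\mu(D^0a)-\mu(Da)=-\int\frac{N_a}{w}\,Q\cdot\delta\alpha .$$
So (H2) holds for $D^0$ at every point $y\in\widetilde P$, on the whole of $T_yB$.

Put $m=w\mathcal H+J(U)$, so that $\mu(fu)=\int fm$. Apply (9), with $D^0$, to the parallel frame and use (13). At points of $\widetilde P$ this gives
$$E_{fu}m=0,\qquad E_{fu}J=m\,df.$$
With (12), it follows that $E_{fu}(J+m\alpha)=0$ there. A direct substitution gives
$$J+m\alpha=Q+Q(U)\,\alpha,$$
which is a pointwise invertible linear function of $Q$. Hence $E_{fu}Q=0$ on $\widetilde P$. Also $E_YQ=\mathcal L_YQ=0$ on $\widetilde P$.

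We show below that $\widehat P$ is a submanifold with tangent spaces $\ker\delta Q$. The algebroid therefore restricts to $\widehat P$, and there it satisfies (H2) for $D^0$ and (H3). For $a$ in the parallel frame, (H2) says that $\iota_{\rho a}\Omega$ is exact. So $\mathcal L_{\rho a}\Omega=0$, which proves (H1). By (13), the algebroid is the action algebroid of $\mathfrak g$, with equivariant momentum map $(m,J)$.

On $\widetilde P$ one has $m^2=\mathcal H^2-|J|^2$. Thus $m$ is a smooth signed extension of the Brown–Kuchař hamiltonian across the vacuum data.

### 4.2 The manifold structure

Use the coordinates $(h,\pi,\nu)$ and fix $y\in\widetilde P$. The derivative of $Q$ with respect to $\pi$ at $y$ is the adjoint of
$$KY=\mathcal L_Yh+\nu(Y)k .$$
This operator has injective symbol. Identify tensors and tensor densities using the metric at $y$. Then $K^*K$ is elliptic, and its image is $(\ker K)^\perp$.

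Let $y\in\widehat P$. Choose a finite-dimensional space $W$ of tangent vectors which $\delta Q$ maps isomorphically onto $\ker K$. Every tangent vector is uniquely a sum $\xi+KY+\zeta$, with $\xi\in\ker\delta Q$, $Y\perp\ker K$ and $\zeta\in W$. Here $KY$ is regarded as a variation of $\pi$. Consider the equation
$$Q(y+\xi+KY+\zeta)=q$$
for $(Y,\zeta)$. Near the origin it is a semilinear elliptic system of second order in $Y$, and its linearization in $(Y,\zeta)$ is invertible.

The implicit function theorem, in one Sobolev space of high order, gives a unique small solution for small $(\xi,q)$. By elliptic regularity, the solution is smooth and the linearization at it is invertible in every higher Sobolev space. So the solution depends smoothly on $(\xi,q)$ in the $C^\infty$ topology. Hence $(\xi,Q)$ is a chart near $y$. It follows that $\widehat P$ is open in $\widetilde P$ and is a submanifold of $B$ with tangent spaces $\ker\delta Q$.

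If $|J|<|\mathcal H|$ everywhere, then $\nu=-J/\mathcal H$ is determined by $(h,\pi)$, and $\partial Q/\partial\nu=\mathcal H$ is invertible. So $p$ is a diffeomorphism over this set.

Finally let $z\in C$. At $(z,\nu)$, the 1-form $\int\delta Q(Y)$ equals $\delta H_a$ with $a=(\nu(Y),Y)$. The image of $\delta Q$ contains $(\ker K)^\perp$, so it is proper exactly when some smooth $Y\ne0$ annihilates it. Therefore $(z,\nu)\in\widehat P$ if and only if the map
$$I_\nu:\mathfrak k_z\to C^\infty(\Sigma),\qquad (N,Y)\mapsto N-\nu(Y)$$
is injective. This is an open condition on $\nu$.

Choose $\nu_0$ maximizing the rank of $I_\nu$ among all 1-forms. If $(N,Y)\ne0$ lay in its kernel, then $Y\neq0$. We could then choose $\nu'$ with $\nu'(Y)$ outside the finite-dimensional image of $I_{\nu_0}$. The rank of $I_{\nu_0+t\nu'}$ would be larger for small $t\ne0$. So $I_{\nu_0}$ is injective. On each line through $\nu_0$, injectivity then fails at only finitely many points. This proves density. ∎

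## 5. Proof of Theorem 1

Suppose that (H1)–(H3) hold, that $\mu(y)=0$, and that $T_yp$ is surjective. By Lemma 7, the image of $\delta\mu$ at $y$ is
$$\mathcal T=\mathfrak k^\perp,\qquad\text{where }\mathfrak k=\mathfrak k_{p(y)}\text{ is finite dimensional.}$$
We use only (9) and (10), in which $\Omega$ no longer appears. Steps 1–3 show that the linearized stress is isotropic. Step 4 shows that this is incompatible with the dependence of (1) on the metric.

### Step 1. Linearization

At $y$, equations (6) and (9) give $\int NS\cdot\mathcal L_Xh=0$ for all $N,X$. So $S(y)=0$, and $\beta(y)=0$ by (7). When we differentiate (6), (7), (9) and (10) at $y$, only the factors $\mu$, $S$ and $\beta$ are therefore differentiated. From now on, $h$ and $\check D_ab$ (for constant $a,b$) denote their values at $y$.

Take a tangent vector at $y$. Let $\lambda=(e,j)\in\mathcal T$ and $\dot S$ be the derivatives of $\mu$ and $S$ along it. Then (6) and (9) give
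$$\lambda(\check D_NX)=\int N\,(\mathcal L_Xe-\dot S\cdot\mathcal L_Xh). \tag{14}$$
In particular, $\lambda=0$ implies $\dot S=0$. So $\dot S=s(\lambda)$ for a linear map $s$ on $\mathcal T$. We do not assume that $s$ is local.

Let $\beta_\lambda$ be the derivative of $\beta$. It is given by (7), with $(\mu,S)$ replaced by $(\lambda,s(\lambda))$. Define
$$R_X\lambda:=\beta_\lambda(\cdot,X)=\big(\mathcal L_Xe-s(\lambda)\cdot\mathcal L_Xh,\ \mathcal L_Xj\big)\in\mathcal V^*.$$
Then (14) reads $\lambda(\check D_NX)=(R_X\lambda)(N)$.

By (6) and (7), $\rho(N)\beta(X,Y)=\beta(N,[X,Y])$ on $B$. The derivative of (10) is therefore
$$(R_{[X,Y]}\lambda)(N)=(R_Y\lambda)(\check D_NX)-(R_X\lambda)(\check D_NY). \tag{15}$$

Call $a\in\mathcal V$ *admissible* for $\lambda$ if $\beta_\lambda(\mathfrak k,a)=0$. A vector field $X$ is admissible exactly when $R_X\lambda\in\mathcal T$. By Lemma 8, admissible lapses and admissible shifts exist with any prescribed germ and arbitrarily small support.

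For admissible $X$ and $Y$, apply (14) to $R_X\lambda$ and $R_Y\lambda$. Then (15) says that $R_{[X,Y]}\lambda$ and $R_XR_Y\lambda-R_YR_X\lambda$ have the same first component. Expanding gives the pointwise identity
$$\big(s(R_X\lambda)-\mathcal L_Xs(\lambda)\big)\cdot\mathcal L_Yh=\big(s(R_Y\lambda)-\mathcal L_Ys(\lambda)\big)\cdot\mathcal L_Xh .$$
At any $x\in\Sigma$, the value $(\mathcal L_Yh)(x)$ is arbitrary. Hence
$$X\text{ admissible and }(\mathcal L_Xh)(x)=0\quad\Longrightarrow\quad s(R_X\lambda)(x)=(\mathcal L_Xs(\lambda))(x). \tag{16}$$

In Steps 2 and 3 we fix $x\in\Sigma$ and use normal coordinates centred at $x$.

### Step 2. Pascal's law

*Claim: if $\lambda=(e,j)\in\mathcal T$ and $j=0$ on a neighbourhood $\mathcal U$ of $x$, then $s(\lambda)(x)$ is pure trace.*

Suppose not. Choose the coordinates so that $s(\lambda)(x)$ is diagonal, with $s^{11}\ne s^{22}$. Take an admissible $X$, supported in $\mathcal U$ and equal to $x^1\partial_2-x^2\partial_1$ near $x$.

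Then $R_X\lambda=(e',0)$ with $e'(x)=0$. By (16), the only nonzero components of $s(R_X\lambda)(x)$ are the $12$ and $21$ components, which equal $s^{22}-s^{11}$. Replacing $\lambda$ by a multiple of $R_X\lambda$, we may assume that
$$j=0,\qquad e(x)=0,\qquad s(\lambda)(x)=-\partial_1\odot\partial_2 .$$

Now $R_X\lambda=(LX,0)$ for every $X$, where $LX=\mathcal L_Xe-s(\lambda)\cdot\mathcal L_Xh$. This is a first-order differential operator, and its symbol $\ell$ satisfies
$$\ell(\xi,X)=\xi_1X^2+\xi_2X^1\quad\text{at }x.$$
The bilinear map $\check D:\mathcal V\times\mathcal V\to\mathcal V$ is continuous. So (15) gives constants $c,r$ with
$$\Big|\int N\,L[X,Y]\Big|\le c\,\|N\|_{C^r}\big(\|X\|_{C^r}\|LY\|_{C^0}+\|Y\|_{C^r}\|LX\|_{C^0}\big). \tag{17}$$
This holds for all $N,X,Y$, admissible or not. It also holds for complex ones, since (15) is multilinear. We contradict (17) with oscillating fields.

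Put $\varphi=x^1$ and $\psi=x^1+x^2$. On a small neighbourhood of $x$, the covectors $\ell(d\varphi,\cdot)$ and $\ell(d\psi,\cdot)$ vanish nowhere. Choose $X_0,Y_0$ supported there with
$$\ell(d\varphi,X_0)=0=\ell(d\psi,Y_0),\qquad X_0(x)=\partial_1,\qquad Y_0(x)=\partial_1-\partial_2 .$$
Solve the algebraic equations $i\,\ell(d\varphi,X_{q+1})=-LX_q$ recursively, without enlarging supports, and set
$$X^{(t)}=e^{it\varphi}\sum_{q=0}^{2r}t^{-q}X_q .$$
Then $LX^{(t)}=t^{-2r}e^{it\varphi}LX_{2r}$. Define $Y^{(t)}$ in the same way from $\psi$ and $Y_0$. Put $N^{(t)}=\chi\,e^{-it(\varphi+\psi)}$, where $\chi\ge0$ is a bump function at $x$.

For these fields, the right side of (17) stays bounded as $t\to\infty$. The integral on the left is
$$-t^2\int\chi\;\ell\big(d\varphi+d\psi,\ (X_0\psi)Y_0-(Y_0\varphi)X_0\big)+O(t).$$
At $x$, the factor multiplying $\chi$ equals $\ell(2dx^1+dx^2,-\partial_2)=-2$. So the left side of (17) is unbounded when $\chi$ has small support. This proves the claim.

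### Step 3. The linearized stress is always isotropic

By Step 2, the tracefree part of $s(e,j)(x)$ depends only on the germ of $j$ at $x$. Call it $\sigma(j)$. By Lemma 8, every germ $j$ occurs.

If $X$ and its first derivatives vanish at $x$, then (16) gives $\sigma(\mathcal L_Xj)=0$. Let $g$ be any germ with $g(x)=0$, and take
$$j=dx^1\otimes|dx|,\qquad X=f\,\partial_2,\qquad f=\int_0^{x^2}g(x^1,t,x^3,\dots,x^n)\,dt .$$
Then $X$ and its first derivatives vanish at $x$, and $\mathcal L_Xj=g\,dx^1\otimes|dx|$. The same argument works for each $dx^i$, because $n\ge2$. So $\sigma(j)$ depends only on the value $j(x)$.

Now apply (16) to infinitesimal rotations. It shows that $\sigma$ is an $\mathfrak{so}(n)$-equivariant map from $\mathbb R^n$ to the tracefree symmetric tensors. These two real representations are irreducible and inequivalent for $n\ge2$. So $\sigma=0$.

Since $x$ was arbitrary, $s(\lambda)$ is pure trace everywhere, for every $\lambda\in\mathcal T$. By (7),
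$$\beta_\lambda(X,N)=\lambda(XN)\qquad\text{whenever }\operatorname{div}X=0. \tag{18}$$

### Step 4. The contradiction

Put $T(a,b)=\check D_ab-\check D_ba-[a,b]$. By (9), $\beta(a,b)=\mu(T(a,b))$ on $B$. By (10), the identity $d_A\beta=d_A^2\mu=0$ reads $\sum_{\rm cyc}\beta(T(a,b),c)=0$. Differentiating at $y$ gives, for all $\lambda\in\mathcal T$,
$$\beta_\lambda(a,b)=\lambda(T(a,b)),\qquad\sum_{\rm cyc}\beta_\lambda(T(a,b),c)=0. \tag{19}$$

The common kernel of the elements of $\mathcal T$ is $\mathfrak k$. So the first identity in (19), together with (7) and (18), gives
$$T(N,M)\in[N,M]+\mathfrak k,\qquad T(X,N)\in XN+\mathfrak k\quad\text{if }\operatorname{div}X=0.$$

Fix $\lambda=(e,j)\in\mathcal T$ with $j\ne0$. Let $X,N,M$ be admissible, with $\operatorname{div}X=0$. The terms in $\mathfrak k$ then drop out of the second identity in (19). Using (3), we obtain
$$0=\int j\big([XN,M]+[N,XM]-[X,[N,M]]_h\big)=\int(j\odot[N,M])\cdot\mathcal L_Xh .$$
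Equivalently,
$$\int\theta_{N,M}(X)\,\mathrm{vol}_h=0,\qquad\text{where }\ \theta_{N,M}=\operatorname{div}(j\odot[N,M])/\mathrm{vol}_h . \tag{20}$$

The third-order operator $M\mapsto d\theta_{1,M}$ has symbol proportional to $|\xi|^2\,\xi\wedge j$. Since $n\geq2$, this symbol is not identically zero at any point where $j\neq0$.

Choose $1+\dim\mathfrak k$ disjoint balls on which $j\ne0$. By Lemma 8, there are admissible $N_i,M_i$, supported in the $i$-th ball, such that $\theta_i=\theta_{N_i,M_i}$ is not closed. The vector field $X_i=(d^*d\theta_i)^\sharp$ is divergence free and is supported in the same ball.

Admissibility imposes at most $\dim\mathfrak k$ linear conditions. So $X=\sum c_iX_i$ is admissible for some $c_i$ that are not all zero. But (20) gives $c_i\|d\theta_i\|_{L^2}^2=0$ for every $i$. This contradiction proves Theorem 1. ∎

## 6. Proof of Theorem 4

Suppose that such vector fields exist. By (1) and hypothesis 1,
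$$E_aH=\mathsf R_aH$$
for a local operator $\mathsf R_a$ which is linear and local in $a$, with $\mathsf R_X=\mathcal L_X$.

Choose $z\in P$ equal to the flat data $(\delta_{ij},0)$ near the closure of a coordinate ball $\mathcal U$. Then $H(z)=0$ on $\mathcal U$. The solutions of $v_a(z)=0$ on $\mathcal U$ consist of an affine lapse and a euclidean Killing field. Under (1) they form the Poincaré algebra $\mathfrak p$.

**A representation of $\mathfrak p$.** At $z$ and on $\mathcal U$, we have $E_a=v_a$ and $[E_N,E_M]=-v_{[N,M]}$. Indeed, every term of the differences contains $H$ or one of its derivatives.

So $c(N,M)-[N,M]$ restricts to an element of $\mathfrak p$. This element vanishes when $N$ has compact support in $\mathcal U$. By locality, $c(N,M)=[N,M]$ on $\mathcal U$ for all $N,M$.

Let $a,b$ restrict to elements of $\mathfrak p$, so that $E_a(z)$ and $E_b(z)$ vanish on $\mathcal U$. Apply the commutation relations to $H$, using
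$$E_aE_bH=(E_a\mathsf R_b)H+\mathsf R_b\mathsf R_aH .$$
The coefficients of $E_a\mathsf R_b$ vanish at $z$ on $\mathcal U$. Differentiating at $z$ therefore gives $[\mathsf R_a,\mathsf R_b]\,\delta H=\mathsf R_{[a,b]}\,\delta H$ on $\mathcal U$. By Lemmas 7 and 8, $\delta H$ takes arbitrary germs.

So $\mathsf R$ is a representation of $\mathfrak p$ by real differential operators on $C^\infty(\mathcal U,\mathbb R\oplus\mathbb R^n)$. The euclidean subalgebra acts by Lie derivatives.

**The symbol of time translation.** The commutators with spatial translations show that
$$\mathsf R_1=F(\partial),\qquad\mathsf R_{x^1}=x^1F(\partial)+F_1(\partial),$$
for real matrix polynomials $F$ and $F_1$. The commutators with rotations show that $F$ is $SO(n)$-equivariant.

Write $F(t)$ for $F(t,0,\dots,0)$, and likewise for $F_1$. The relation $[\mathsf R_1,\mathsf R_{x^1}]=\partial_1$ gives
$$F'(t)F(t)+[F(t),F_1(t)]=t\,\mathrm{Id}.$$
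Multiply by $F^{2q-2}$ and take the trace:
$$\frac{d}{dt}\operatorname{tr}F^{2q}=2q\,t\,\operatorname{tr}F^{2q-2}.$$
By induction, $\operatorname{tr}(F(t)/t)^{2q}\to n+1$ as $t\to\infty$, for every $q$. By Newton's identities, all eigenvalues of $F(t)/t$ approach the set $\{1,-1\}$.

**Parity.** No even polynomial, divided by $t$, stays both bounded and bounded away from zero as $t\to\infty$. We now produce such a polynomial.

If $n=2$, take $\operatorname{tr}F(t)$. It is even by equivariance, and $\operatorname{tr}F(t)/t$ is a sum of three numbers close to $\pm1$.

If $n\ge3$, then $F(t)$ commutes with the stabilizer $SO(n-1)$ of the first axis. It therefore preserves the subspace $\{(0,j):j_1=0\}$, which is the only nontrivial irreducible summand. By Schur's lemma, $F(t)$ has a single eigenvalue on this subspace, up to complex conjugation. So its trace on this subspace, divided by $t$, is close to $\pm(n-1)$. This trace is an even polynomial by equivariance.

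In both cases we have a contradiction. ∎
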